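\documentclass{amsproc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\can}{g_{\operatorname{can}}}
\begin{document}
\title[Supersolutions as factors of Ricci flows]{Every supersolution of the Ricci flow is nearly a factor of a solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A smooth family of metrics on a closed connected manifold $M$ is a \emph{supersolution} of the Ricci flow if
\begin{equation}\label{super}
\frac{\partial}{\partial t}g\geq-2\Rc(g),\qquad 0\leq t\leq T.
\end{equation}
A supersolution is free to expand at any place and any time, whereas a solution is determined by its initial metric. One would therefore expect solutions to obey many laws that supersolutions violate. For instance, it seems unlikely that the Ricci flow could hold the $S^{1}$ factor of a nearly product metric at constant length for a long time, stretch it suddenly at a prescribed moment, and then hold it still again.

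In this paper we show that, given enough extra dimensions, the Ricci flow can do this and everything else that (\ref{super}) allows. If $S$ is a covariant tensor on a Riemannian manifold, let $|S|$ be its largest absolute value on unit vectors, and let $\|S\|_{r}$ be the supremum of $|\nabla^{j}S|$ over the manifold and over $0\leq j\leq r$.

\begin{theorem}\label{Main}
A smooth family $(M,g(t):0\leq t\leq T)$ of closed Riemannian manifolds is a supersolution if and only if the following holds. For every $\varepsilon>0$ and $r\geq0$, there exist a product $(F,g_{F})$ of finitely many round $3$-spheres and a solution $(M\times F,\hat g(t):0\leq t\leq T)$ of the Ricci flow such that
\begin{equation}\label{close1}
\left\|\hat g(t)-g(t)\oplus g_{F}\right\|_{r}<\varepsilon
\end{equation}
and
\begin{equation}\label{close2}
\left|\Delta_{\hat g(t)}(f\circ\pi)-(\Delta_{g(t)}f)\circ\pi\right|\leq\varepsilon\left(|\nabla f|+|\nabla^{2}f|\right)\circ\pi
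\end{equation}
for all $t\in[0,T]$ and $f\in C^{\infty}(M)$. Here $\pi:M\times F\to M$ is the projection, and the norm in (\ref{close1}) is that of $g(t)\oplus g_{F}$.
\end{theorem}

The metric $g_{F}$ is independent of time, and no diffeomorphisms are applied to either flow. Condition (\ref{close2}) says that the heat equation is approximated along with the metric.

Our starting point is the work of Ilmanen and Knopf \cite{IK}. For $\Phi\in H^{1}(M;\R)$, let $N_{g}(\Phi)$ be the infimum of $\sup|\phi|_{g}$ over the closed forms $\phi\in\Phi$. They proved that the norm $N_{g(t)}$ is non-increasing along the Ricci flow, and deduced that a homology class of infinite order cannot become arbitrarily short. Theorem \ref{Main} shows that, apart from its speed, nothing more can be said about the evolution of this norm in general.

\begin{corollary}\label{Norms}
Let $M$ be closed, and let $n_{s}$, $0\leq s\leq1$, be any continuous non-increasing family of norms on $H^{1}(M;\R)$. For every $\varepsilon>0$, there are a product $F$ of $3$-spheres, a time $T>0$, and a solution $(M\times F,\hat g(t):0\leq t\leq T)$ of the Ricci flow with
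\[
e^{-\varepsilon}n_{t/T}\leq N_{\hat g(t)}\leq e^{\varepsilon}n_{t/T}.
\]
\end{corollary}

There are also consequences for metrics that the Ricci flow is usually thought to shrink and make rounder.

\begin{corollary}\label{Loops}
Each of the following families on a closed manifold can be approximated by Ricci flows as in (\ref{close1}) and (\ref{close2}):
\begin{enumerate}
\item any fixed metric with $\Rc\geq0$, on any compact time interval;
\item any solution of the Ricci flow with $\Rc\geq0$, run backward in time;
\item any smooth path or loop of metrics with $\Rc>0$, traversed slowly enough.
\end{enumerate}
\end{corollary}

Indeed, all three satisfy (\ref{super}). So although the Ricci flow has no nontrivial compact breathers \cite{P}, it can travel around any loop of Ricci positive metrics and return to within $\varepsilon$ of its starting point.

Topology still limits what can happen. We complement Theorem \ref{Main} by extending the finite time case of the Ilmanen--Knopf bound to all degrees. Call $\alpha\in H_{k}(M;\R)$ \emph{essential} if its image in $H_{k}(\pi_{1}(M);\R)$ is nonzero. Every nonzero class of degree one is essential. Let $V_{\alpha}(g)$ be the infimum of the $k$-volumes of the real Lipschitz cycles representing $\alpha$.

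\begin{theorem}\label{Essential}
Let $(M^{n},g(t):0\leq t<T<\infty)$ be a compact solution of the Ricci flow, and let $\alpha\in H_{k}(M^{n};\R)$ be essential. Then there is $c=c(\alpha,g(0),T)>0$ such that $V_{\alpha}(g(t))\geq c$ for all $t\in[0,T)$.
\end{theorem}

To place these results, we recall how much of the theory of the Ricci flow rests on (\ref{super}) alone. The monotonicity in \cite{IK} uses nothing else. McCann and Topping \cite{MT} showed that (\ref{super}) is equivalent to the contraction of Wasserstein distances by the conjugate heat equation, and also to the preservation of Lipschitz bounds by the heat equation. The synthetic theory of Sturm \cite{S} and the compactness theory of Bamler \cite{B2} are both theories of supersolutions. Results that do use the equation, such as Bamler's theorem that noncollapsed ancient solutions have finite fundamental group \cite{B3}, typically pass through volume or entropy bounds that involve the dimension. (That theorem settles the first problem of \cite{IK} for complete limits with bounded curvature.) Theorem \ref{Main} gives a reason for this pattern. \emph{Any property of Ricci flows that holds in all dimensions, and survives the approximation (\ref{close1})--(\ref{close2}), holds for all supersolutions.} In particular, the dimension-free inequalities on path space by which Haslhofer and Naber \cite{HN} characterize solutions cannot survive it.

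The closest earlier result that we know is static. Lott \cite{L1} used warped products with spheres to realize a manifold with a lower Bakry--\'Emery bound as a limit of manifolds with a lower Ricci bound. There an inequality is obtained from an inequality; here we must obtain an equation. Spheres of very large dimension appear in \S6 of \cite{P}. The Ricci flow coupled to scalar fields was studied by List \cite{Li} and M\"uller \cite{Mu}, and its relation to dimensional reduction by Lott \cite{L2}. The idea of simulating prescribed dynamics on warped products of high dimension is borrowed from Tao's work \cite{T} on the Euler equations.

The proof of Theorem \ref{Main} has two parts. In Section \ref{Control}, we steer the Ricci flow along a given supersolution using scalar fields that can be switched on and off at will. In Section \ref{Spheres}, we manufacture such fields from the radii of spheres. The difficulty is that a sudden switch requires a very fast instability, while a round sphere which survives until time $T$ has only a slow one. We overcome it with a tower of spheres, in which each layer is supported by the instability of the one below and is itself unstable at a faster rate. Corollary \ref{Norms} and Theorem \ref{Essential} are proved in Section \ref{Homology}. Section \ref{Conclusion} describes the limits of the method.

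\section{The control argument\label{Control}}

Let $X$ be a closed manifold with metrics $h(t)$, and write $\square=\partial_{t}-\Delta_{h(t)}$. A \emph{driven flow} is a solution of
\begin{equation}\label{driven}
\frac{\partial}{\partial t}h=-2\Rc(h)+2\sum_{i}b_{i}(t)\,dv_{i}\otimes dv_{i},\qquad\square v_{i}=0.
\end{equation}
Here there are finitely many functions $v_{i}$, called \emph{fields}, and the \emph{profiles} $b_{i}\geq0$ are given smooth functions of time. A driven flow with no fields is a Ricci flow.

We shall also meet the more general system in which $\square v=\Theta(t,v)$ for a smooth function $\Theta$. DeTurck's trick \cite{D} makes this system strictly parabolic, so its solutions are \emph{stable} in the following sense. If a solution exists on a compact time interval, and we perturb the initial data, the profiles and $\Theta$ slightly in $C^{\infty}_{\rm loc}$, then the new solution exists on the same interval and is $C^{\infty}$ close to the old one.

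The first lemma lets us prepare a field at time zero for use at a later time.

\begin{lemma}\label{Dense}
Let $h(t)$, $0\leq t\leq t_{1}$, be any smooth family of metrics on $X$. The values $v(t_{1})$ of the smooth solutions of $\square v=0$ on $[0,t_{1}]$ are dense in $C^{\infty}(X)$.
\end{lemma}

\begin{proof}
Suppose that a distribution $\mu$ annihilates all these values. Solve the adjoint heat equation from $t_{1}$ down to $0$ with final value $\mu$. The solution is smooth for $t<t_{1}$, and its pairing with every $v$ is constant in time. Hence it vanishes at $t=0$. By backward uniqueness for parabolic equations \cite{LM}, it vanishes for all $t<t_{1}$, and so $\mu=0$. The Hahn--Banach theorem completes the proof.
\end{proof}

Next we compute the effect of a short pulse. Fix a smooth function $\beta\geq0$ with compact support in $(0,1)$ and integral $1/2$. For $\eta>0$, set
\[
b_{\eta}(t):=\eta^{-1}\beta(t/\eta),\qquad B_{\eta}(t):=2\int_{0}^{t}b_{\eta}.
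\]
Thus $B_{\eta}$ increases from $0$ to $1$ on $[0,\eta]$. For a map $v$ into $\R^{q}$, we write $dv\otimes dv$ for the pullback of the Euclidean metric.

\begin{lemma}\label{Pulse}
Let $h_{0}$ be a metric on $X$ and $f:X\to\R^{q}$ a smooth map. Given $k$ and $\delta>0$, there are $\eta_{0}>0$ and a $C^{\infty}$ neighborhood $\mathcal U$ of $(h_{0},f)$ with the following property. If $\eta<\eta_{0}$, the driven flow with $q$ fields, all of profile $b_{\eta}$, and with initial data in $\mathcal U$ exists on $[0,\eta]$ and satisfies
\[
\left\|h(t)-h_{0}-B_{\eta}(t)\,df\otimes df\right\|_{C^{k}}<\delta.
\]
\end{lemma}

\begin{proof}
In the DeTurck gauge with background $h_{0}$, the system reads
\[
\partial_{t}h=h^{ab}\nabla_{a}\nabla_{b}h+Q(h,\nabla h)+2b_{\eta}\,dv\otimes dv,\qquad\partial_{t}v=h^{ab}\nabla_{a}\nabla_{b}v,
\]
where $\nabla$ is the connection of $h_{0}$. Fix an integer $s>k+4+\frac12\dim X$. As long as $h\geq h_{0}/2$ and $\|h\|_{H^{s}}\leq\Lambda$, the usual energy estimates give
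\[
\frac{d}{dt}\|v\|_{H^{s+1}}\leq C(\Lambda)\|v\|_{H^{s+1}},\qquad
\frac{d}{dt}\|h\|_{H^{s}}\leq C(\Lambda)+C_{0}\,b_{\eta}\|v\|_{H^{s+1}}^{2}.
\]
The first estimate needs only $s$ derivatives of $h$, because one derivative can be moved onto $v$ and absorbed by the dissipation. In the second, $C_{0}$ comes from the algebra property of $H^{s}$ and is independent of $\Lambda$.

Take $\Lambda=\|h_{0}\|_{H^{s}}+C_{0}(\|f\|_{H^{s+1}}+1)^{2}+2$. Since $\int b_{\eta}=1/2$, the bound on $\|h\|_{H^{s}}$ cannot be reached during $[0,\eta]$ if $\eta$ and $\mathcal U$ are small. Under these bounds, $\partial_{t}v$ and $\partial_{t}h-2b_{\eta}\,dv\otimes dv$ are bounded in $H^{s-1}$ and $H^{s-2}$ respectively. Hence
\[
v(t)=v(0)+O(\eta),\qquad h(t)=h(0)+B_{\eta}(t)\,dv(0)\otimes dv(0)+O(\eta)
\]
in those spaces. In particular $h\geq h_{0}/2$ persists, and the solution exists on $[0,\eta]$. The DeTurck vector field is bounded in $C^{k+1}$, so undoing the gauge changes $h$ by $O(\eta)$ in $C^{k}$.
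\end{proof}

We can now follow any supersolution.

\begin{lemma}\label{Steer}
Let $(M,g(t):0\leq t\leq T)$ be a supersolution. For every $k$ and $\delta>0$, there is a driven flow $h(t)$ on $M\times[0,T]$ with $\|h(t)-g(t)\|_{C^{k}}<\delta$ for all $t$.
\end{lemma}

\begin{proof}
Replacing $g$ by $(1+\delta'e^{Ct})g$, where $Cg+\partial_{t}g>0$ and $\delta'$ is small, we may assume that (\ref{super}) is strict. Divide $[0,T]$ by points $t_{j}=j\theta$, and let $g_{j}(t)$ be the Ricci flow with $g_{j}(t_{j})=g(t_{j})$. If $\theta$ is small, then $g_{j}$ exists on $[t_{j},t_{j+1}]$, and uniformly in $j$ we have
\[
D_{j}:=g(t_{j+1})-g_{j}(t_{j+1})=\theta\left(\partial_{t}g+2\Rc\right)(t_{j})+O(\theta^{2})
\]
in $C^{k}$. Fix $\theta$ so small that every $D_{j}$ is positive definite, and so that on $[t_{j},t_{j+1}]$ both $g_{j}(t)$ and $g(t)$ are within $\delta/4$ of $g(t_{j+1})$ in $C^{k}$. By Nash's theorem \cite{N}, $D_{j}=df_{j}\otimes df_{j}$ for a smooth map $f_{j}$ of $M$ into some Euclidean space.

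We prove the following by induction on $j$. \emph{For every $C^{\infty}$ neighborhood $\mathcal V$ of $g(t_{j})$, there is a driven flow on $[0,t_{j}]$ which stays within $\delta$ of $g$ in $C^{k}$, whose profiles vanish near $t_{j}$, and which ends in $\mathcal V$.} For $j=0$ there is nothing to prove.

Assume the statement for $j$, and let a neighborhood $\mathcal V$ of $g(t_{j+1})$ be given. Apply Lemma \ref{Pulse} to the pair $(g_{j}(t_{j+1}),f_{j})$. We require so much precision that the pulse ends in $\mathcal V$ and stays within $\delta/4$, in $C^{k}$, of the segment from $g_{j}(t_{j+1})$ to $g(t_{j+1})$. This gives $\eta_{0}$ and an open neighborhood $\mathcal U$. Choose $\eta<\min(\eta_{0},\theta)$ with $(g_{j}(t_{j+1}-\eta),f_{j})\in\mathcal U$.

Take a driven flow $h$ on $[0,t_{j}]$ from the induction hypothesis, and continue it with all profiles equal to zero. If it ends close enough to $g(t_{j})$, then by stability the continuation exists until $t_{j+1}-\eta$, stays within $\delta/4$ of $g_{j}$, and satisfies $(h(t_{j+1}-\eta),f_{j})\in\mathcal U$. By Lemma \ref{Dense}, there is a vector-valued solution of $\square v=0$ on $[0,t_{j+1}-\eta]$ with $(h,v)\in\mathcal U$ at time $t_{j+1}-\eta$. Add its components as new fields, with profile $b_{\eta}(t-t_{j+1}+\eta)$. This profile vanishes before $t_{j+1}-\eta$, so the new fields do not alter the flow already constructed. The old fields have profile zero after $t_{j}$ and simply continue to solve the heat equation. Lemma \ref{Pulse} now extends the flow to $t_{j+1}$ as required.
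\end{proof}

\section{The sphere argument\label{Spheres}}

It remains to remove the fields. We first record how a driven flow on a product with $3$-spheres reduces to a system on the base.

For each $\ell\geq1$, an orthonormal basis of the spherical harmonics of degree $\ell$ gives, after scaling, a vector-valued map $Y$ on the unit sphere $(S^{3},\can)$ with
\[
|Y|=1,\qquad\Delta Y=-\lambda Y,\qquad dY\otimes dY=\frac{\lambda}{3}\can,\qquad\lambda=\ell(\ell+2).
\]
Given $\ell$ and a function $m(t)$, define
\begin{equation}\label{Theta}
\Theta(t,a,U):=\left(e^{-2a}\Bigl(\frac{\lambda}{3}U^{2}-2\Bigr),\ \bigl(m(t)-\lambda e^{-2a}\bigr)U\right).
\end{equation}
We give the $(a,U)$-plane the Euclidean norm $|(a,U)|^{2}=3a^{2}+U^{2}$.

\begin{lemma}\label{Warp}
For $1\leq i\leq K$, let $\ell_{i}$ and $m_{i}(t)$ be given, with corresponding $Y_{i}$ and $\Theta_{i}$. Suppose that on a closed manifold $X$ we have
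\begin{equation}\label{reduced}
\begin{aligned}
\frac{\partial}{\partial t}h&=-2\Rc(h)+2\sum_{i}\left(3\,da_{i}\otimes da_{i}+dU_{i}\otimes dU_{i}\right),\\
\square(a_{i},U_{i})&=\Theta_{i}(t,a_{i},U_{i}).
\end{aligned}
\end{equation}
Let $A=3\sum_{i}a_{i}$, and let $\psi_{t}$ be the flow of $\nabla A$ with $\psi_{0}=\operatorname{id}$, acting on the first factor of $X\times(S^{3})^{K}$. Then
\[
\hat h=\psi_{t}^{*}\Bigl(h+\sum_{i}e^{2a_{i}}\can^{(i)}\Bigr),\qquad w_{i}=\psi_{t}^{*}(U_{i}Y_{i}),
\]
where $\can^{(i)}$ and $Y_{i}$ live on the $i$th sphere, satisfy
\begin{equation}\label{upstairs}
\frac{\partial}{\partial t}\hat h=-2\Rc(\hat h)+2\sum_{i}dw_{i}\otimes dw_{i},\qquad\frac{\partial}{\partial t}w_{i}=\Delta_{\hat h}w_{i}+m_{i}w_{i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar h=h+\sum e^{2a_{i}}\can^{(i)}$ and $\bar w_{i}=U_{i}Y_{i}$. The warped product formulas give
\begin{align*}
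\Rc(\bar h)&=\Rc(h)-\nabla^{2}A-3\sum_{i}da_{i}\otimes da_{i}\\
&\qquad+\sum_{i}\left(2-e^{2a_{i}}\bigl(\Delta a_{i}+\langle\nabla A,\nabla a_{i}\rangle\bigr)\right)\can^{(i)},\\
\mathcal L_{\nabla A}\bar h&=2\nabla^{2}A+2\sum_{i}e^{2a_{i}}\langle\nabla A,\nabla a_{i}\rangle\can^{(i)},\\
\Delta_{\bar h}\bar w_{i}&=\left(\Delta U_{i}+\langle\nabla A,\nabla U_{i}\rangle-\lambda_{i}e^{-2a_{i}}U_{i}\right)Y_{i}.
\end{align*}
Because $|Y_{i}|=1$, we also have
\[
d\bar w_{i}\otimes d\bar w_{i}=dU_{i}\otimes dU_{i}+\frac{\lambda_{i}}{3}U_{i}^{2}\can^{(i)}.
\]
Comparing with (\ref{reduced}), we find that $(\bar h,\bar w_{i})$ satisfies (\ref{upstairs}) with $\partial_{t}$ replaced by $\partial_{t}+\mathcal L_{\nabla A}$. Pulling back by $\psi_{t}$ removes the Lie derivative.
\end{proof}

The system (\ref{upstairs}) is a driven flow. Its fields are the components of $e^{-\int m_{i}}w_{i}$, and their profiles are $e^{2\int m_{i}}$. If $U_{i}\equiv0$, then the $i$th sphere contributes no field.

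We now introduce the profiles that spheres can produce. Fix $0<\varepsilon<1$ and put $T_{*}:=2T/\varepsilon$. Define $p_{0}=1$, and let $p_{j+1}$ be the positive root of
\begin{equation}\label{recursion}
p_{j+1}(p_{j+1}-1)=\frac{8}{3}p_{j}^{2}-2p_{j}.
\end{equation}
If $p\geq1$, then $\frac54p(\frac54p-1)<\frac83p^{2}-2p$. So $p_{j+1}>\frac54p_{j}$, and $p_{j}\to\infty$. A profile is \emph{admissible} if it is a positive multiple of one of the functions
\[
(\mathrm A_{j})\quad(T_{0}-t)^{-2p_{j}},\qquad\qquad(\mathrm B_{j})\quad(T_{0}-t)^{-2p_{j}}(T_{1}-t)^{\ell(\ell+2)/2},
\]
where $j\geq0$, $\ell\geq1$ and $T_{0},T_{1}\geq T_{*}$.

\begin{lemma}\label{Profiles}
Every smooth function $b\geq0$ on $[0,T]$ is a $C^{\infty}$ limit of finite sums of admissible profiles.
\end{lemma}

\begin{proof}
We may assume that $b>0$, and extend it to a nonnegative smooth function of compact support on $\R$. Convolving with a narrow Gaussian and taking Riemann sums reduces us to the case $b=e^{-\sigma(t-t_{0})^{2}}$, with $\sigma>0$. It is enough to approximate $b'/2b=\sigma(t_{0}-t)$. For a profile of type $\mathrm B_{j}$, the corresponding quantity is
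\[
\frac{p_{j}}{T_{0}-t}-\frac{c}{T_{1}-t},\qquad c=\frac{\ell(\ell+2)}{4}.
\]
Take $\ell$ large and $T_{1}=\sqrt{c/\sigma}$. Then
\[
\frac{c}{T_{1}-t}=\sigma T_{1}+\sigma t+O(1/T_{1})
\]
in every $C^{k}[0,T]$. Having fixed $\ell$, put $\mu=\sigma(T_{1}+t_{0})>0$ and $T_{0}=p_{j}/\mu$. As $j\to\infty$, we have $T_{0}\to\infty$ and $p_{j}/(T_{0}-t)\to\mu$ smoothly. The difference of the two terms is therefore as close as we like to $\sigma(t_{0}-t)$.
\end{proof}

The next lemma contains the mechanism of the proof. It exhibits every admissible profile as the squared size of an infinitesimal perturbation of a single sphere, which may carry fields of a simpler type.

\begin{lemma}\label{Tower}
Let $b$ be an admissible profile. There are $\ell$ and $m(t)$, a solution $y(t)=(a(t),U(t))$ of $y'=\Theta(t,y)$ on $[0,T]$, and a solution $J(t)$ of the linearized equation $J'=D_{y}\Theta(t,y)J$, such that $|J|^{2}=b$. The function $e^{2a}$ is a multiple of $T'-t$ for some $T'\geq T_{*}$. Moreover:
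\begin{enumerate}
\item if $b$ has type $\mathrm A_{0}$, then $U$ and the second component of $J$ vanish;
\item if $b$ has type $\mathrm A_{j+1}$ or $\mathrm B_{j}$, then $e^{2\int m}$ has type $\mathrm A_{j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=T_{0}-t$ and $J=(J_{1},J_{2})$. Since $J$ may be scaled, constant factors in $b$ do not matter.

\emph{Type $\mathrm A_{0}$.} Take the shrinking sphere $e^{2a}=4\tau$, with $U=0$, $\ell=1$ and $m=0$. The linearized equation includes $J_{1}'=J_{1}/\tau$, and we take $J=(\tau^{-1},0)$.

\emph{Type $\mathrm A_{j+1}$.} Let $p=p_{j}$, $\ell=1$ and $m=p/\tau$. Then (\ref{Theta}) becomes
\[
a'=e^{-2a}(U^{2}-2),\qquad U'=\left(\frac p\tau-3e^{-2a}\right)U.
\]
This has the solution
\[
e^{2a}=\frac{3\tau}{p},\qquad U=\sqrt{2-\frac{3}{2p}},
\]
in which the field $UY$ keeps a small sphere from collapsing. The linearization is
\[
\tau J_{1}'=J_{1}+\frac{2pU}{3}J_{2},\qquad\tau J_{2}'=2pU\,J_{1}.
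\]
It has a nonzero solution $J=\tau^{-q}J^{0}$, with $J^{0}$ constant, whenever
\[
q(q-1)=\frac43p^{2}U^{2}=\frac83p^{2}-2p.
\]
By (\ref{recursion}), we may take $q=p_{j+1}$.

\emph{Type $\mathrm B_{j}$.} Take the given $\ell$, with $m=p_{j}/\tau$, $e^{2a}=4(T_{1}-t)$ and $U=0$. The linearized equation decouples, and its second component is
\[
J_{2}'=\left(\frac{p_{j}}{\tau}-\frac{\ell(\ell+2)}{4(T_{1}-t)}\right)J_{2}.
\]
We take $J=\bigl(0,\ \tau^{-p_{j}}(T_{1}-t)^{\ell(\ell+2)/4}\bigr)$.
\end{proof}

To turn an infinitesimal perturbation into a finite effect, we distribute it over many identical spheres.

\begin{lemma}\label{Replace}
Let $(X,h(t):0\leq t\leq T)$ be a closed driven flow with admissible profiles. For every $k$ and $\delta>0$, there is a driven flow on $X\times(S^{3})^{L}\times[0,T]$, for some $L$, with the following properties.
\begin{enumerate}
\item Each old field of type $\mathrm B_{j}$ or $\mathrm A_{j+1}$ has been replaced by finitely many fields of type $\mathrm A_{j}$. Each old field of type $\mathrm A_{0}$ has been removed. There are no other fields.
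\item The metric is a warped product $h'+\sum_{i=1}^{L}e^{2a_{i}'}\can^{(i)}$ over $X$. There are constants $c_{i}>0$ and $T_{i}'\geq T_{*}$ such that, for all $t$ and $i$, the $C^{k}(X)$ norms of
\[
h'-h,\qquad2a_{i}'-\log\bigl(c_{i}(T_{i}'-t)\bigr),\qquad d\Bigl(\sum_{i}a_{i}'\Bigr)
\]
are less than $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_{\nu}$ be the old fields and $b_{\nu}$ their profiles, and let $\Theta_{\nu}$, $y_{\nu}$, $J_{\nu}$ be given by Lemma \ref{Tower}.

\emph{Step 1: replacing the fields.} For each $\nu$ take $K$ spheres, all with the same unknown
\[
(a,U)=y_{\nu}(t)+K^{-1/2}\chi_{\nu}.
\]
Then (\ref{reduced}) becomes
\begin{align*}
\frac{\partial}{\partial t}h_{K}&=-2\Rc(h_{K})+2\sum_{\nu}\langle d\chi_{\nu}\otimes d\chi_{\nu}\rangle,\\
\square\chi_{\nu}&=K^{1/2}\left(\Theta_{\nu}(t,y_{\nu}+K^{-1/2}\chi_{\nu})-\Theta_{\nu}(t,y_{\nu})\right),
\end{align*}
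where the bracket uses our inner product on the $(a,U)$-plane. As $K\to\infty$, the last expression converges in $C^{\infty}_{\rm loc}$ to $D_{y}\Theta_{\nu}(t,y_{\nu})\chi_{\nu}$. The limiting system is solved by $h$ and $\chi_{\nu}=J_{\nu}v_{\nu}$, because $\square v_{\nu}=0$ and $|J_{\nu}|^{2}=b_{\nu}$.

Use the initial values of this solution for finite $K$. By stability, the solution exists on $[0,T]$ for large $K$. As $K\to\infty$, the metric $h_{K}$ converges smoothly to $h$, and each pair $(a,U)$ converges smoothly to $y_{\nu}$. For a field of type $\mathrm A_{0}$, the function $U$ vanishes initially and hence for all time. Fix a large $K$.

\emph{Step 2: cancelling the drift.} The function $A$ of Lemma \ref{Warp} is now a fixed smooth function on $X\times[0,T]$, but its gradient need not be small. We claim that $-A/3$ can be approximated in $C^{k+2}(X)$, uniformly in $t$, by finite sums
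\begin{equation}\label{correction}
\sum_{\kappa}\frac{u_{\kappa}}{T_{\kappa}-t},\qquad T_{\kappa}\geq T_{*},
\end{equation}
where the $u_{\kappa}$ solve the heat equation of $h_{K}(t)$. Indeed, by Lemma \ref{Dense}, each time has a neighborhood on which $-A/3$ is close to a single solution of the heat equation. Patch these solutions with a partition of unity in $t$. The linear span of the functions $(T'-t)^{-1}$, $T'\geq T_{*}$, is dense in $C^{0}[0,T]$: differentiation in $T'$ shows that its closure contains all positive powers of $(T_{*}-t)^{-1}$, and the Stone--Weierstrass theorem applies. Approximating the partition of unity from this span proves the claim.

Fix such a sum. For each $\kappa$, add $K'$ identical spheres with $U\equiv0$ and
\[
a=\frac12\log\bigl(4(T_{\kappa}-t)\bigr)+\frac{\zeta_{\kappa}}{K'},\qquad\zeta_{\kappa}(0)=\frac{u_{\kappa}(0)}{T_{\kappa}}.
\]
Together they add $6(K')^{-1}d\zeta_{\kappa}\otimes d\zeta_{\kappa}$ to the equation for the metric, which disappears as $K'\to\infty$. The equation for $\zeta_{\kappa}$ converges to $\square\zeta_{\kappa}=\zeta_{\kappa}/(T_{\kappa}-t)$. By stability, the enlarged system (\ref{reduced}) has a solution on $[0,T]$ for large $K'$. Its old components converge to those of Step 1, and $\zeta_{\kappa}\to u_{\kappa}/(T_{\kappa}-t)$.

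Up to a function of time, the new value of $A$ thus converges to the old value plus three times (\ref{correction}). So we can make its gradient as small as we like in $C^{k+1}(X)$, uniformly in $t$. The diffeomorphisms $\psi_{t}$ are then as close as we like to the identity in $C^{k+1}$. Lemma \ref{Warp} gives the required driven flow.
\end{proof}

We are ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $g(t)$ be a supersolution, and fix $r$ and $0<\varepsilon<1$. Say that a family of metrics on $X=M\times F$ \emph{shadows} $g$ if it satisfies (\ref{close1}) and (\ref{close2}) for some product $g_{F}$ of round metrics, with a constant smaller than $\varepsilon$ in place of $\varepsilon$. We allow $F$ to be a point. For fixed $F$, this condition is preserved by perturbations that are small in $C^{r+1}(X)$, uniformly in time.

By Lemma \ref{Steer}, there is a driven flow on $M$ that shadows $g$. By Lemma \ref{Profiles} and stability, we may assume that each of its profiles is a finite sum of admissible ones. Listing each field once for each summand, we may assume that all profiles are admissible.

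Suppose now that $(X,h(t))$ is any driven flow with admissible profiles that shadows $g$. Apply Lemma \ref{Replace} with $k=r+1$ and small $\delta$, and let $\hat h$ be the resulting metric. We claim that $\hat h$ shadows $g$ when the $i$th new sphere is given the reference metric $c_{i}T_{i}'\can$.

The difference between $\hat h$ and the reference product metric is
\[
\bigl(h'-g\oplus g_{F}\bigr)+\sum_{i}\left(\frac{e^{2a_{i}'}}{c_{i}T_{i}'}-1\right)c_{i}T_{i}'\can^{(i)}.
\]
This tensor is block diagonal, and its covariant derivatives are block diagonal in their last two arguments. By the Cauchy--Schwarz inequality, its norm $\|\cdot\|_{r}$ is at most the largest of the norms of the blocks, however many there are. The first block has norm less than $\varepsilon$ if $\delta$ is small. Each of the others has norm at most $T/T_{*}+O(\delta)=\varepsilon/2+O(\delta)$. This gives (\ref{close1}). For a function $f$ on $X$, we have
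\[
\Delta_{\hat h}f=\Delta_{h'}f+3\Bigl\langle d\sum_{i}a_{i}',\,df\Bigr\rangle_{h'},
\]
so (\ref{close2}) is also preserved if $\delta$ is small. The claim follows.

Each application of Lemma \ref{Replace} moves every field one step along a chain
\[
\mathrm B_{j}\to\mathrm A_{j}\to\mathrm A_{j-1}\to\dots\to\mathrm A_{0}\to\text{no field}.
\]
After finitely many applications, we obtain a driven flow with no fields that shadows $g$. This is the required solution of the Ricci flow.

Conversely, suppose that $g(t)$ can be approximated as in the theorem. Let $f$ solve the heat equation of $g(t)$ on $[s,T]$, with $|\nabla f|\leq1$ at time $s$. Let $\hat f$ solve the heat equation of $\hat g(t)$, with $\hat f=f\circ\pi$ at time $s$. By (\ref{close2}) and the maximum principle, $|\hat f-f\circ\pi|\leq C\varepsilon$, where $C$ depends only on $f$ and $g$. By (\ref{close1}), we have $|\nabla\hat f|\leq(1-\varepsilon)^{-1/2}$ at time $s$. This bound persists because $\square|\nabla\hat f|^{2}=-2|\nabla^{2}\hat f|^{2}$ along a Ricci flow. Comparing two points with the same coordinate in $F$, we get
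\[
|f(x,t)-f(y,t)|\leq2C\varepsilon+\left(\frac{1+\varepsilon}{1-\varepsilon}\right)^{1/2}d_{g(t)}(x,y).
\]
Letting $\varepsilon\to0$ shows that the heat equation of $g(t)$ never increases Lipschitz constants. By Theorem 2 of \cite{MT}, this property is equivalent to (\ref{super}).
\end{proof}

\section{The homology bounds\label{Homology}}

To prescribe the norm $N_{g}$, we make a few loops short and everything else long. This device goes back to Hedlund; compare \cite{BB}.

\begin{proof}[Proof of Corollary \ref{Norms}]
Multiplying by $S^{3}$ if necessary, we may assume that $\dim M\geq3$. Let $n_{s}^{*}$ be the dual norms on $H_{1}(M;\R)$; they are non-decreasing in $s$. Rational directions are dense, so by compactness there are finitely many integral classes $\alpha_{i}$ of infinite order such that $\max_{i}|\langle\Phi,\alpha_{i}\rangle|/n_{s}^{*}(\alpha_{i})$ approximates $n_{s}(\Phi)$ to within any given ratio, for all $s$ and $\Phi$. Approximating $n_{s}^{*}(\alpha_{i})$ by smooth functions $\ell_{i}(s)$ with $\ell_{i}'>0$, we may assume that
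\[
n_{s}(\Phi)=\max_{i}\frac{|\langle\Phi,\alpha_{i}\rangle|}{\ell_{i}(s)}.
\]

Represent the $\alpha_{i}$ by disjoint embedded loops $\gamma_{i}:\R/\mathbb Z\to M$. Choose a smooth family of metrics $h_{s}$ with $\partial_{s}h_{s}>0$ and $h_{s}(\gamma_{i}',\gamma_{i}')=\ell_{i}(s)^{2}$. Choose a smooth tensor $S\geq0$ that is positive definite off the loops and whose kernel along each loop is its tangent line. Set $g_{s}=h_{s}+\Lambda S$. Since $\gamma_{i}$ has length $\ell_{i}(s)$, we have $N_{g_{s}}\geq n_{s}$.

For the opposite bound, choose representatives $\phi\in\Phi$, depending linearly on $\Phi$, for which $\phi(\gamma_{i}')$ is the constant $\langle\Phi,\alpha_{i}\rangle$. As $\Lambda\to\infty$, unit vectors of $g_{s}$ can accumulate only at vectors in the kernel of $S$ whose $h_{s}$-length is at most one. Hence $\sup|\phi|_{g_{s}}\to n_{s}(\Phi)$, uniformly for $s\in[0,1]$ and bounded $\Phi$. Fix $\Lambda$ large.

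Because $\partial_{s}g_{s}>0$, the family $g_{t/T}$ is a supersolution for small $T$. Apply Theorem \ref{Main} to it. Pulling forms back to $M\times F$ and restricting them to $M$ shows that $N_{g\oplus g_{F}}=N_{g}$, so the result follows from (\ref{close1}).
\end{proof}

For Theorem \ref{Essential}, we apply the heat equation to a partition of unity on the universal cover, and build differential forms from it as in \cite{CM}. We use Bamler's variance estimate. For a complete $n$-dimensional Ricci flow with bounded curvature on compact time intervals, the conjugate heat kernel measure $\nu$ based at $(x,t)$ and evaluated at time $0$ is a probability measure with
\begin{equation}\label{variance}
\iint d_{g(0)}(y,z)^{2}\,d\nu(y)\,d\nu(z)\leq H_{n}t,
\end{equation}
where $H_{n}$ depends only on $n$. See Corollary 3.8 of \cite{B1}, and Appendix A of \cite{B3} for the noncompact case.

\begin{proof}[Proof of Theorem \ref{Essential}]
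Let $\Gamma=\pi_{1}(M^{n})$, and lift the flow to the universal cover. Choose a smooth function $\chi\geq0$ of compact support whose translates $\chi_{\gamma}$, $\gamma\in\Gamma$, sum to one. Evolve them by the heat equation, so that $\chi_{\gamma}(x,t)=\int\chi_{\gamma}\,d\nu$. They remain equivariant and still sum to one. By the maximum principle, $|\nabla\chi_{\gamma}|_{g(t)}\leq\sup|\nabla\chi|_{g(0)}$.

By (\ref{variance}), at least half of $\nu$ lies in some $g(0)$-ball of radius $\sqrt{2H_{n}T}$. Such a ball meets at most $m=m(g(0),\chi,T)$ of the initial supports. Put $\eta=1/(4m)$. Then at each $(x,t)$, some $\chi_{\gamma}$ is at least $2\eta$. Furthermore, if $\chi_{\gamma}$ and $\chi_{\gamma'}$ are both at least $\eta$ at $(x,t)$, then (\ref{variance}) shows that their initial supports are within distance $\eta^{-1}\sqrt{H_{n}T}$ of each other. So $\gamma^{-1}\gamma'$ lies in a finite set $E\subset\Gamma$ that is independent of $(x,t)$.

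Let $\theta\geq0$ be a smooth function that equals $0$ on $[0,\eta]$ and $1$ on $[2\eta,1]$, and define
\[
\rho_{\gamma}:=\frac{\theta(\chi_{\gamma})}{\sum_{\gamma'}\theta(\chi_{\gamma'})}.
\]
The denominator is at least one and has at most $1/\eta$ nonzero terms at each point. The gradient bound makes the sum locally finite. So for each $t$, the $\rho_{\gamma}$ form a smooth equivariant partition of unity whose gradients are bounded independently of $t$.

Since $\alpha$ is essential, there is an alternating $\Gamma$-invariant cocycle $\kappa:\Gamma^{k+1}\to\R$ whose class $\Phi\in H^{k}(M^{n};\R)$ satisfies $\langle\Phi,\alpha\rangle=1$. The form
\[
\omega_{t}:=\sum\kappa(\gamma_{0},\dots,\gamma_{k})\,\rho_{\gamma_{0}}\,d\rho_{\gamma_{1}}\wedge\dots\wedge d\rho_{\gamma_{k}}
\]
descends to $M^{n}$ and represents $\Phi$. Indeed, it is the pullback of the Whitney form of $\kappa$ under the equivariant map $(\rho_{\gamma})$ into the simplex spanned by $\Gamma$. At any point, at most $\eta^{-k-1}$ terms are nonzero. In those terms $\gamma_{0}^{-1}\gamma_{i}\in E$, so $\kappa$ takes only finitely many values. Thus $|\omega_{t}|_{g(t)}\leq C$ for all $t<T$. Integrating $\omega_{t}$ over any cycle that represents $\alpha$ gives $V_{\alpha}(g(t))\geq1/C$.
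\end{proof}

\section{Concluding remarks\label{Conclusion}}

Theorem \ref{Main} has two limitations. First, the dimension $n$ of $M\times F$ grows as $\varepsilon\to0$. This is unavoidable. For $r\geq2$, the bound (\ref{close1}) controls the Ricci tensor of $\hat g$ up to an error $O(n\varepsilon)$, so $n\geq c/\varepsilon$ unless $g(t)$ is already a solution. Second, the approximation takes place on a compact time interval, so it does not prescribe what happens at a singular time. We close with three questions that we have not been able to answer.

\medskip

\noindent\textbf{Problem 1.} Our proof gives no useful bound for the dimension of $F$. For a fixed smooth supersolution, can it be bounded by a power of $1/\varepsilon$?

\medskip

\noindent\textbf{Problem 2.} The shrinking $S^{1}\times S^{2}$ shows that Theorem \ref{Essential} can fail for an inessential class. Does it always fail after stabilization? That is, given an inessential $\alpha\in H_{k}(M;\R)$, is there a Ricci flow on some closed product $M\times F$ along which $V_{\alpha}\to0$ in finite time?

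\medskip

\noindent\textbf{Problem 3.} In dimension three, the diameter of a compact solution stays bounded up to a finite singular time; see \cite{YL} and the references there. A supersolution can reach infinite diameter in finite time. Can a compact solution do so in some higher dimension?

\end{document}
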